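\documentclass[letterpaper]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\StMod}{\mathscr{M}\mathrm{od}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\we}{\simeq}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Bscr}{\mathscr{B}}
\newcommand{\Cscr}{\mathscr{C}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\Oscr}{\mathscr{O}}
\newcommand{\Tscr}{\mathscr{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

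\title{A short proof of the local-global principle\\ for the telescope conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Antieau's theorem that the linear telescope hypothesis can be checked on an \'etale cover of a quasi-compact and quasi-separated derived scheme. The argument includes a new proof that compact generation is \'etale local, based on a single gluing statement.

\paragraph{Key Words} Telescope conjecture, compact generation, linear categories.

\paragraph{Mathematics Subject Classification 2020} Primary: 18G80, 14F08. Secondary: 14A30, 18N60.
\end{abstract}

\section{Introduction}

Let $j:\Tscr\to\Tscr'$ be an exact functor out of a compactly generated triangulated category. One calls $j$ a smashing localization if it has a right adjoint $j_\rho$ that is fully faithful and commutes with coproducts. Killing a set of compact objects always produces such a functor, and it is natural to ask whether there are others.

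\begin{conjecture}[Telescope conjecture]
The kernel of any smashing localization of $\Tscr$ has a set of generators that are compact in $\Tscr$.
\end{conjecture}

The answer depends on $\Tscr$. Neeman~\cite{neeman-chromatic} proved the statement for derived categories of noetherian commutative rings, Keller~\cite{keller} found a commutative ring for which it fails, and Burklund, Hahn, Levy, and Schlank~\cite{bhls} disproved it for spectra. Over a scheme one considers only kernels that are closed under tensoring with quasi-coherent complexes. Balmer and Favi~\cite{balmer-favi} showed that this version is Zariski local. For tensor categories acting on themselves, there are further descent theorems of Hall and Rydh~\cite{hr-telescope} and of Liang~\cite{liang}. Our subject is the theorem of Antieau~\cite{antieau}, which allows \'etale covers and arbitrary stacks of linear categories.

We keep the setting of that paper. Derived schemes are modeled on connective commutative ring spectra, and they include ordinary schemes. An $S$-linear category is a module over $\Mod_S$ in stable presentable $\infty$-categories. A stack of linear categories $\StMod^\alpha$ on $X$ consists of $S$-linear categories $\Mod^\alpha_S$, one for each $\Spec S\to X$, which satisfy descent and come with coherent equivalences $\Mod_T\otimes_{\Mod_S}\Mod^\alpha_S\we\Mod^\alpha_T$. Its sections over $Y\to X$ form the $\Mod_Y$-linear category
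\[
\Mod^\alpha_Y=\lim_{\Spec S\to Y}\Mod^\alpha_S,
\]
where $\Mod_Y$ is the $\infty$-category of quasi-coherent complexes on $Y$. The source $U$ of an \'etale cover is understood to be quasi-separated.\footnote{This is implicit in~\cite{antieau}, where the proof of Theorem~5.1 applies Theorem~3.3, a result on quasi-compact and quasi-separated schemes, to $U$. We do not need $U$ to be quasi-compact.}

\begin{theorem}[{\cite[Theorems 1.3 and 5.1]{antieau}}]\label{thm:main}
Let $\StMod^\alpha$ be a stack of linear categories on a quasi-compact and quasi-separated derived scheme $X$, and let $U\to X$ be an \'etale cover. The $\Mod_U$-linear telescope hypothesis for $\Mod^\alpha_U$ implies the $\Mod_X$-linear telescope hypothesis for $\Mod^\alpha_X$.
\end{theorem}

The hypothesis is recalled in Definition~\ref{def:lth}. Compact generation of $\Mod^\alpha_X$ is part of the conclusion.

The difficulty in the theorem is that compact generation must be descended along $U\to X$. Antieau quotes this for affine $X$ from Lurie~\cite[Theorem 6.1]{dag11} and globalizes it by the method of~\cite{ag}. Lurie's argument treats Nisnevich squares and finite \'etale covers separately, and then invokes a theorem reducing \'etale descent to these two cases. Hall and Rydh~\cite{hr-perfect} use a similar d\'evissage. To\"en's earlier argument~\cite{toen}, for simplicial commutative rings, treats Zariski covers and finite flat covers separately, and then constructs a refinement of an \'etale cover by covers of these two kinds.

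The proof given here is simpler in three respects. First, there is only one descent step, Proposition~\ref{prop:glue}, and it is little longer than the usual argument for two Zariski opens. Instead of gluing an object from descent data, we write down a functor to spectra that preserves limits and colimits. Such a functor is corepresented by a compact object. Second, no auxiliary cover is constructed, and neither d\'evissage nor the local structure theory of \'etale maps is needed. Beyond flatness and finite presentation, we use only that an \'etale algebra over a field is finite dimensional. Third, the telescope hypothesis is deduced directly, without hypercovers, a stacky form of the hypothesis, or a comparison between perfect and compact objects. Only Zariski descent for $\StMod^\alpha$ is ever used.

Several ingredients are borrowed. As in the earlier proofs, we use Koszul complexes following B\"okstedt and Neeman~\cite{bokstedt-neeman}, together with the localization theorem of Thomason and Neeman. The latter is the only theorem about compact objects that we quote. The way the two are combined comes from the Zariski argument in~\cite{bvdb}. The induction by generic points is the one that produces splitting sequences for Nisnevich covers~\cite{mv,hoyois}. Efimov's extension theorem~\cite[Proposition 3.3]{efimov} gives another way to add one stratum at a time, provided the category is known to be dualizable; see~\cite{stefanich}. Our category of arrows is a lax pullback, a device used for excision by Tamme~\cite{tamme}. To our knowledge, the construction of generators in Proposition~\ref{prop:glue} is new.

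Section~\ref{sec:compact} establishes descent for compact generation. Section~\ref{sec:telescopy} shows that the kernel of a linear smashing localization extends to a stack. The two are put together in Section~\ref{sec:localglobal}.

\section{Descent for compact generation}\label{sec:compact}

This section is devoted to the following result, whose history was described above.

\begin{theorem}\label{thm:compact}
Let $\StMod^\alpha$ be a stack of linear categories on a quasi-compact and quasi-separated derived scheme $X$, and let $U\to X$ be an \'etale cover. If $\Mod^\alpha_U$ is compactly generated, then so is $\Mod^\alpha_X$.
\end{theorem}

We begin with three standard facts. The first applies to quasi-compact open immersions, and to any map from an affine scheme to a quasi-separated one.

\begin{lemma}\label{lem:modules}
Let $p:Y'\to Y$ be a quasi-affine map of derived schemes over $X$. The right adjoint $p_*$ of $p^*$ commutes with base change and identifies $\Mod^\alpha_{Y'}$ with the $\infty$-category of $p_*\Oscr$-modules in $\Mod^\alpha_Y$. In particular, $p^*$ carries compact generators to compact generators.
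\end{lemma}

\begin{proof}
Suppose that $Y$ is affine, and cover $Y'$ by finitely many affine opens of the form $D(t)$, with $t$ a global function. By Zariski descent, $p_*$ is a finite \v{C}ech limit of restrictions of scalars. So it commutes with colimits, with the action of $\Mod_Y$, and with base change. It is conservative, because the same formula identifies $(p_*y)[1/t]$ with the object underlying $y|_{D(t)}$. For general $Y$, compatibility with base change shows that $p_*$ is computed on affines and has the same properties. Hence $p_*p^*\we p_*\Oscr\otimes-$, and the Barr--Beck theorem~\cite[Theorem 4.7.3.5]{ha} gives the identification. The last assertion holds for any functor with a conservative, colimit-preserving right adjoint.
\end{proof}

For a sequence $a=(a_1,\ldots,a_r)$ in $\pi_0S$, put $D(a)=\bigcup_iD(a_i)\subseteq\Spec S$. For an object $y$ of an $S$-linear category, write $y/a$ for the tensor product of $y$ with the Koszul complex $\bigotimes_i\mathrm{cofib}(a_i:S\to S)$.

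\begin{lemma}\label{lem:koszul}
Let $\Cscr$ be an $S$-linear category, and let $\Lambda\in\Mod_S$ be the direct image of $\Oscr_{D(a)}$. Then $y\to\Lambda\otimes y$ is an equivalence if and only if $y/a\we0$. If $\Cscr$ is compactly generated, the compact objects $e/a$, for $e\in\Cscr$ compact, generate the kernel of $\Lambda\otimes-$.
\end{lemma}

\begin{proof}
Let $z$ be the fiber of $y\to\Lambda\otimes y$. Then $z[1/a_i]\we0$ for all $i$, and $z/a\we y/a$ because $\Lambda/a\we0$. An object $w$ with $w/a_i\we0$ and $w[1/a_i]\we0$ is zero. Removing the $a_i$ one at a time, we see that $z/a\we0$ forces $z\we0$. This proves the first claim. The second follows, since the Koszul complex is self-dual up to a shift.
\end{proof}

\begin{theorem}[Thomason, Neeman]\label{thm:tn}
Let $\Cscr$ be compactly generated, and let $\Cscr\to\Dscr$ be a localization whose kernel is generated by compact objects of $\Cscr$. For every compact $c\in\Dscr$, the object $c\oplus\Sigma c$ is the image of a compact object of $\Cscr$.
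\end{theorem}

For this see~\cite[Theorem 2.1]{neeman-1992} and~\cite[Corollary 3.2.3]{bvdb}. We now come to the main step. Throughout, $\Map$ denotes the mapping spectrum.

\begin{proposition}\label{prop:glue}
Let $Y=V\cup W$, where $V\subseteq X$ is a quasi-compact open and $W=\Spec A\subseteq X$ is an affine open, and write $V\cap W=D(a)$. Let $B$ be a connective commutative $A$-algebra. Suppose that, for some $d\geq1$, there is a map of $A$-modules $A^d\to B$ inducing an equivalence $A^d/a\we B/a$. If $\Mod^\alpha_V$ and $\Mod^\alpha_B$ are compactly generated, then so is $\Mod^\alpha_Y$.
\end{proposition}

\begin{proof}
Put $\Cscr=\Mod^\alpha_Y$, and let $\Lambda$ and $\Bscr$ be the direct images on $Y$ of the structure sheaves of $V$ and $\Spec B$. By Lemma~\ref{lem:modules}, $\Mod^\alpha_B$ and $\Mod^\alpha_V$ are the categories of $\Bscr$-modules and $\Lambda$-modules in $\Cscr$, so their limits and colimits are computed in $\Cscr$. As $\Lambda\otimes\Lambda\we\Lambda$, the second is the full subcategory of \emph{local} objects, those $y$ for which $y\to\Lambda\otimes y$ is an equivalence.

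The map $A^d\to B$ amounts to $d$ global sections of $\Bscr$. Let $Q$ be the cofiber of the resulting map $\Oscr_Y^d\to\Bscr$. Then $Q\to\Lambda\otimes Q$ is an equivalence over $V$, and also over $W$ by Lemma~\ref{lem:koszul}. Thus each $y\in\Cscr$ has a natural cofiber sequence
\begin{equation}\label{eq:sequence}
y^d\longrightarrow\Bscr\otimes y\xrightarrow{\ u_y\ }Q\otimes y,\qquad\text{with $Q\otimes y$ local.}
\end{equation}

By a \emph{pair} $(e,c)$ we mean compact objects $e\in\Mod^\alpha_B$ and $c\in\Mod^\alpha_V$ together with an equivalence of $\Bscr$-modules $\Lambda\otimes e\we\Bscr\otimes c$. There are two supplies of pairs.
\begin{enumerate}
\item[(i)] Every compact $e_0\in\Mod^\alpha_B$ gives a pair $(e_0/a,0)$.
\item[(ii)] Every compact $c_0\in\Mod^\alpha_V$ occurs in a pair $(e,c_0\oplus\Sigma c_0)$. Indeed, $\Bscr\otimes c_0$ is compact among local $\Bscr$-modules, and Theorem~\ref{thm:tn} applies to the localization $\Lambda\otimes-$ of $\Mod^\alpha_B$ by Lemma~\ref{lem:koszul}.
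\end{enumerate}

We attach a compact object of $\Cscr$ to each pair $(e,c)$. Let $\Ascr$ be the stable $\infty$-category whose objects consist of a $\Bscr$-module $n$, a local object $z$, and an arrow $u:n\to z$ in $\Cscr$. Its limits and colimits are computed termwise. Define an exact functor from $\Ascr$ to spectra by
\[
T(u)=\fib\bigl(\Map_\Bscr(e,n)\longrightarrow\Map_\Cscr(c,z)\bigr),
\]
where $\varphi:e\to n$ is sent to the composite
\[
c\longrightarrow\Bscr\otimes c\we\Lambda\otimes e\xrightarrow{\ \Lambda\otimes(u\varphi)\ }\Lambda\otimes z\we z.
\]
The functor $T$ preserves products. It preserves coproducts because $e$ and $c$ are compact in their respective categories. When $n$ is local, we have $\Map_\Bscr(e,n)\we\Map_\Bscr(\Lambda\otimes e,n)\we\Map_\Cscr(c,n)$, and therefore
\begin{equation}\label{eq:local}
T(u)\we\Map_\Cscr(c,\fib u)\qquad\text{if $n$ is local.}
\end{equation}
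If $\fib u\we0$, then $n\we z$ is local, so $T(u)\we0$. By exactness, $T$ inverts every morphism $u\to u'$ of $\Ascr$ for which $\fib u\to\fib u'$ is an equivalence.

Now set $H(y)=T(u_y)$. This is an exact functor on $\Cscr$, and it preserves coproducts. It also preserves products. Indeed, by~\eqref{eq:sequence}, the comparison map $u_{\prod y_i}\to\prod u_{y_i}$ induces on fibers the equivalence $(\prod y_i)^d\we\prod y_i^d$, so that
\[
H\bigl(\textstyle\prod y_i\bigr)\we T\bigl(\prod u_{y_i}\bigr)\we\prod H(y_i).
\]
Thus $H$ preserves all limits and colimits. By the adjoint functor theorem~\cite[Corollary 5.5.2.9]{htt} it has a left adjoint. Hence $H\we\Map_\Cscr(x,-)$ for some object $x$, which is compact since $H$ preserves colimits.

It remains to see that these objects generate. Suppose that $H(y)\we0$ for every pair. The pairs (i) show that $\Bscr\otimes y$ is local, by Lemma~\ref{lem:koszul}. Then $y$ is local by~\eqref{eq:sequence}, since $d\geq1$, and~\eqref{eq:local} gives $H(y)\we\Map_\Cscr(c,y)^d$ for every pair. By (ii), $y$ is right orthogonal to all compact objects of $\Mod^\alpha_V$. So $y\we0$.
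\end{proof}

The case $B=A$ of the proposition is Zariski gluing, and the case $V=\emptyset$ is descent along a finite free algebra. The general case applies to an \'etale cover near a generic point of any closed subset, and this is all that the theorem requires.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Call a quasi-compact open $V\subseteq X$ \emph{good} if $\Mod^\alpha_V$ is compactly generated, and let $\Omega$ be the union of the good affine opens. Affine opens inside a good open are good by Lemma~\ref{lem:modules}. Finite unions of good affine opens are good by Proposition~\ref{prop:glue} with $B=A$. So every quasi-compact open contained in $\Omega$ is good, and it suffices to show that $\Omega=X$.

If not, let $\xi$ be the generic point of an irreducible component of $X\setminus\Omega$. Choose an affine open $\Spec A$ containing $\xi$, and an affine open $\Spec B\subseteq U$ that maps into $\Spec A$ and contains a point over $\xi$. Let $I\subseteq\pi_0A$ be the radical ideal of $\Spec A\setminus\Omega$. The local ring of $\pi_0A/I$ at $\xi$ is reduced of dimension zero, so it is the residue field $k(\xi)$. Hence $k(\xi)$ is the filtered colimit of the ordinary rings $\pi_0A[1/s]/(a)$, where $s(\xi)\neq0$ and $a$ is a finite sequence in $I$.

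The $k(\xi)$-algebra $\pi_0B\otimes_{\pi_0A}k(\xi)$ is \'etale and nonzero, so it has finite dimension $d\geq1$. Its multiplication table defines an algebra that is free of rank $d$ at some stage of the colimit. An isomorphism between finitely presented algebras over the colimit is also defined at some stage. So, after inverting a suitable $s$ in $A$ and $B$, we have a finite sequence $a$ such that $D(a)\subseteq\Omega$ and $\pi_0B/(a)$ is free of rank $d$ over the ordinary ring $\bar A=\pi_0A/(a)$.

Lift a basis to a map $A^d\to B$, and let $M$ be its cofiber. Since $B$ is flat over $A$, we have $\bar A\otimes_AM\we0$, and hence $\bar A\otimes_A(M/a)\we0$. If the connective module $M/a$ were nonzero, its lowest nonzero homotopy group $N$ would therefore satisfy $N=(a)N$. This is impossible, because every $a_i^2$ annihilates $N$. Thus $A^d/a\we B/a$.

The open $D(a)$ is good, and $\Mod^\alpha_B$ is compactly generated by Lemma~\ref{lem:modules} applied to $\Spec B\to U$. Proposition~\ref{prop:glue}, with $V=D(a)$, shows that $\Spec A$ is good. This contradicts $\xi\notin\Omega$.
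\end{proof}

\section{Telescopy and kernels}\label{sec:telescopy}

Let $\Cscr$ be a $\Mod_Y$-linear category. A smashing localization $j:\Cscr\to\Dscr$ is called $\Mod_Y$-linear when $j$ is a map of $\Mod_Y$-modules.

\begin{definition}\label{def:lth}
The \emph{$\Mod_Y$-linear telescope hypothesis} for $\Cscr$ asserts that, for each $\Mod_Y$-linear smashing localization $j$ of $\Cscr$, the subcategory $\ker(j)$ is generated by objects that are compact in $\Cscr$.
\end{definition}

The localization $\Cscr\to0$ shows that this includes compact generation of $\Cscr$. The hypothesis can be restated so that it concerns only the category $\ker(j)$ and not its embedding.

\begin{lemma}\label{lem:intrinsic}
The kernel of a smashing localization $j:\Cscr\to\Dscr$ is generated by objects that are compact in $\Cscr$ if and only if it is compactly generated.
\end{lemma}

\begin{proof}
The inclusion $\ker(j)\subseteq\Cscr$ preserves coproducts, and so does its right adjoint $\fib(\id\to j_\rho j)$. Hence an object of $\ker(j)$ is compact there if and only if it is compact in $\Cscr$.
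\end{proof}

\begin{lemma}\label{lem:kernel}
Let $X$ be quasi-compact and quasi-separated, and let $j$ be a $\Mod_X$-linear smashing localization of $\Mod^\alpha_X$. There is a stack of linear categories $\StMod^\gamma$ on $X$ with $\Mod^\gamma_X=\ker(j)$ such that, for every $Y\to X$, the category $\Mod^\gamma_Y$ is the kernel of a $\Mod_Y$-linear smashing localization of $\Mod^\alpha_Y$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:compact}, applied to a finite affine open cover, shows that $\Mod_X$ is compactly generated. Its compact objects are dualizable, since they restrict to compact modules on affines by Lemma~\ref{lem:modules}. The projection map $M\otimes j_\rho(z)\to j_\rho(M\otimes z)$ is an equivalence for dualizable $M$, by adjunction. Both sides preserve colimits in $M$, so it is an equivalence for all $M\in\Mod_X$. Thus the colimit-preserving localization functor $L=j_\rho j$ and its unit $\id\to L$ are $\Mod_X$-linear.

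For $p:\Spec S\to X$, Lemma~\ref{lem:modules} gives $\Mod^\alpha_S\we\Mod_S\otimes_{\Mod_X}\Mod^\alpha_X$, as both sides are the category of $p_*\Oscr$-modules in $\Mod^\alpha_X$ (see~\cite[Theorem 4.8.4.6]{ha}). So $L$ induces colimit-preserving $S$-linear localization functors $L_S=\id\otimes L$, compatible with pullback. Put $\Mod^\gamma_S=\ker(L_S)$. This is the category of $p_*\Oscr$-modules in $\ker(j)$, namely $\Mod_S\otimes_{\Mod_X}\ker(j)$, so it is compatible with base change. Descent is inherited from $\StMod^\alpha$, because the vanishing of $L_Sy$ is a local condition.

Taking the limit over $\Spec S\to Y$ gives a $\Mod_Y$-linear localization functor $L_Y$ on $\Mod^\alpha_Y$ with kernel $\Mod^\gamma_Y$. It preserves colimits, as these are computed on affines. Finally, $L_X\we L$ by construction.
\end{proof}

\section{The local-global principle}\label{sec:localglobal}

The main theorem follows by applying Theorem~\ref{thm:compact} to the stack of kernels.

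\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $j$ be a $\Mod_X$-linear smashing localization of $\Mod^\alpha_X$, and let $\StMod^\gamma$ be the stack of Lemma~\ref{lem:kernel}. The telescope hypothesis over $U$ implies that $\Mod^\gamma_U$ is compactly generated. By Theorem~\ref{thm:compact}, so is $\Mod^\gamma_X=\ker(j)$. Lemma~\ref{lem:intrinsic} finishes the proof.
\end{proof}

Antieau's application to twisted sheaves follows as in~\cite[Corollary 5.2]{antieau}.

\begin{corollary}
For a Brauer class $\alpha$ on a noetherian scheme $X$, the category of $\alpha$-twisted quasi-coherent complexes satisfies the $\Mod_X$-linear telescope hypothesis.
\end{corollary}

\begin{proof}
The class dies on some affine \'etale cover $\Spec S\to X$. The ring $S$ is noetherian, so the telescope conjecture holds for its derived category by~\cite{neeman-chromatic}. Now apply Theorem~\ref{thm:main}.
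\end{proof}

\begin{remark}
\'Etaleness was used only in the proof of Theorem~\ref{thm:compact}, and only to know that $B$ is flat over $A$ and that $\pi_0B$ is a finitely presented $\pi_0A$-algebra with finite dimensional fibers. The same proofs therefore give Theorems~\ref{thm:main} and~\ref{thm:compact} for any flat surjection $U\to X$, with $U$ quasi-separated, whose underlying map of ordinary schemes is locally quasi-finite and locally of finite presentation.
\end{remark}

\end{document}
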